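\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cut}{cut}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal and near-optimal tensor networks for\\ absolutely maximally entangled states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pozsgay and Wanless decomposed certain absolutely maximally entangled (AME) states of $k=6$ and $k=8$ qudits into a few 4-leg tensors. We treat every $k$. If the local dimension is a prime power $D\ge 2^k$, then an AME state can be created from a product state with at most $6k$ two-site gates, all of them perfect tensors, and without ancillas. Every AME state, in every dimension, needs $2k-O(\sqrt k)$ gates. For these large $D$ we determine the smallest depth to within one layer, and we show that the smallest depth compatible with linear size is $\log_2k+\Theta(\log\log k)$. We also settle the small prime power dimensions for $k=6$: three tensors suffice for $D=3$ and $D=4$, but not for $D=2$. For $k=8$ five tensors, or nine gates, suffice for every prime power $D\ge5$. These numbers are optimal.
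\end{abstract}

\section{Introduction}

A tensor network describes a large quantum state in terms of small pieces, and its geometry limits the entanglement of the state. It is natural to ask how small a network can be if the entanglement is to be as large as possible.

The extreme case is that of absolutely maximally entangled (AME) states. These are states of $k$ sites of dimension $D$ which are maximally entangled across every bipartition \cite{Helwig,Goyeneche}. They are also known as perfect tensors, and they form a special class of quantum MDS codes. Circuits that create particular AME states were given in \cite{Cervera,Casas}, and more have been found by reinforcement learning \cite{Gupta}.

The closest earlier work is that of Pozsgay and Wanless \cite{PW}. They showed that for even $k$ the usual graph state construction needs at least $k^2/4$ gates, and that networks of 4-leg tensors can do better. For $k=6$ they used three tensors, or six two-site gates, for every prime power $D\ge5$. Their method fails for $D=4$, they considered a solution for $D=3$ unlikely, and they conjectured that none exists for $D=2$. For $k=8$ they used six tensors, or ten gates, in selected dimensions $D\ge7$, and one of their examples with $D=7$ needs only five tensors. Their factorizations have one tensor for each pair among $k/2$ sites, so the pattern grows quadratically with $k$.

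Linear growth is known in neighbouring problems. Valiant obtained classical circuits of linear size for matrices without vanishing minors from superconcentrators \cite{Valiant}, see also \cite{Li,DruckerLi}. These circuits store intermediate values. Run reversibly over a large field, they give AME states with $O(k)$ gates and $O(k)$ additional qudits. Similarly, random stabilizer tensor networks of large bond dimension are as entangled as their minimal cuts permit \cite{Hayden,Apel}, but in general they are not unitary circuits. Quantum codes with encoders of linear size and logarithmic depth were constructed recently \cite{Wills,Zhang}, following the classical work \cite{Spielman}. Their distance is a constant fraction of the length, but they are not MDS codes.

Here we stay in the setting of \cite{PW}, with no ancillas and with all legs of dimension $D$, and we ask for the actual number of gates and layers. Our results are collected in Table~\ref{tab:results}. The main one is that $6k$ perfect gates suffice for every $k$ when $D$ is a large prime power, and that this is within a factor $3+o(1)$ of the optimum. The lower bounds hold for all AME states, all $D\ge2$ and arbitrary gates.

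\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$k$ & prime powers $D$ & quantity & achieved & lower bound\\
\hline
$6$ & $D\ge3$ & tensors, gates, depth & $3,\ 6,\ 2$ & $3,\ 6,\ 2$\\
$8$ & $D\ge5$ & tensors, gates, depth & $5,\ 9,\ 3$ & $5,\ 9,\ 3$\\
\hline
any & $D\ge2^k$ & gates & $6k$ & $2k-O(\sqrt k)$\\
any & $D\ge2^k$ & depth & $\lceil\log_2k\rceil$ & $\lfloor\log_2k\rfloor$\\
any & $D\ge2^k$ & depth $-\log_2k$, at linear size & $O(\log\log k)$ & $\log_2\log_2k-O(1)$\\
\hline
\end{tabular}
\caption{\label{tab:results}Summary of the results. Products of the listed dimensions are also allowed.}
\end{table}

We begin with $k=6$ and $k=8$, where the idea is to replace the permutation gates of \cite{PW} by Clifford gates defined over a quadratic field extension. Along the way we prove the conjecture about qubits and answer a further question of \cite{PW}. For general $k$ we return to linear maps, and reduce the problem to one about balancing loads on the wires of the circuit.

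\section{Definitions}

\subsection{Maximal entanglement}

We write $n=\lfloor k/2\rfloor$. A state in $(\mathbb C^D)^{\otimes k}$ is AME if its reduced density matrix on every set of $n$ sites is maximally mixed. It has \emph{minimal support} if it has only $D^n$ non-zero components. A 4-leg tensor is \emph{perfect} if it is proportional to an AME state of four sites, and a two-site gate is perfect if it is a perfect tensor.

\subsection{Networks and circuits}

A \emph{network} consists of $V$ tensors with at most four legs each, all of dimension $D$. There are $k$ outer legs. The remaining legs are contracted in pairs and form the $E$ edges of a graph, in which loops and multiple edges are allowed.

A \emph{circuit} acts on a product state of exactly $k$ sites with $N$ two-site unitaries. Any pair of sites may interact, and one-site gates are not counted. The \emph{depth} $d$ is the number of layers of disjoint gates. After absorbing the initial vectors into the gates, a circuit for an AME state is a network with $V=N$ and $E=2N-k$.

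If one arrangement of gates gives AME states in dimensions $D_1$ and $D_2$, then by taking tensor products it gives one in dimension $D_1D_2$. Perfection and minimal support are preserved. Our arrangements do not depend on $D$, so in the constructions we may assume that $D=q$ is a prime power. We put $\FF=GF(q)$.

\subsection{Cuts}

For a set $X$ of tensors let $\cut(X)$ be the number of edges leaving $X$. The Schmidt rank across this cut is at most $D^{\cut(X)}$. Thus, if the state is AME and $X$ carries $j$ outer legs, then
\begin{equation}\label{e:cut}
\cut(X)\ge\min(j,k-j).
\end{equation}
We discard components without outer legs, which are scalars. The graph is then connected by \eqref{e:cut}, and it has $\mu=E-V+1$ independent cycles. From $4V\ge2E+k$ and $E=2N-k$ we get
\begin{equation}\label{e:mu}
V\ge\mu-1+k/2\quad\text{for networks},\qquad N=\mu-1+k\quad\text{for circuits}.
\end{equation}

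\begin{lem}\label{l:reduce}
A network for an AME state with $k\ge5$ has $\mu\ge1$. It can be replaced by a \emph{reduced} network for the same state, with the same $\mu$ and no more tensors, in which every tensor has at least two inner legs, and hence at most two outer legs.
\end{lem}

\begin{proof}
A subtree joined to the rest by a single edge carries at most one outer leg. Indeed, the root of a minimal counterexample has at most three further legs, each of which accounts for at most one outer leg. The subtree then carries two or three outer legs, contradicting \eqref{e:cut}. It follows that the whole graph is not a tree, since it would have at most four outer legs. Now absorb every such subtree into the tensor from which it hangs.
\end{proof}

\section{Decompositions for $k=6$}

\subsection{Gates from Hermitian codes}

Let $\KK=GF(q^2)$ and $\bar x=x^q$. The norm $\Nm(x)=x\bar x$ takes each value in $\FF^*$ exactly $q+1$ times. We use the following standard facts \cite{AK,Ketkar}. Up to phases, the Pauli operators on $k$ sites are labelled by $\KK^k$, and their commutation relations are determined by the Hermitian form $\sum_ix_i\bar y_i$. A linear code in $\KK^k$ which is self-dual for this form labels the stabilizer of a state. A set of sites is maximally mixed in this state if and only if it supports no non-zero codeword. Finally, a linear map of $\KK^2$ which preserves the form is implemented by a two-site Clifford gate.

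For even $k$ the state is therefore AME if no non-zero codeword vanishes at $k/2$ positions. Complementary sets of sites have the same entropy, so it is enough to check the sets containing one chosen position.

Fix $\epsilon\in\KK$ with $\Nm(\epsilon)=-1$. The code $\{(x,\epsilon x)\}$ describes a maximally entangled pair, which is created by one gate. For $\lambda\in\KK$ with $\Nm(\lambda)\ne0,-1$ define
\begin{equation}
R_\lambda(x,y)=\nu\,(y-\lambda x,\ x+\bar\lambda y),\qquad \Nm(\nu)=\frac1{1+\Nm(\lambda)}.
\end{equation}
The rows of this matrix are orthonormal, so it defines a gate. Each output vanishes precisely when $y=\sigma x$, where $\sigma$ is the corresponding one of the two \emph{slopes}
\begin{equation}\label{e:slopes}
\lambda,\qquad-\lambda/\Nm(\lambda).
\end{equation}
The slopes are distinct, and both lie in $\lambda\FF^*$. Applying $R_\lambda$ to one half of each of two pairs gives the code
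\begin{equation}\label{e:C4}
\mathcal C_4=\{(\epsilon x,\epsilon y,R_\lambda(x,y)):x,y\in\KK\}.
\end{equation}
A word of $\mathcal C_4$ with two zeros is zero. Hence $R_\lambda$ is perfect.

\begin{figure}[h]
\centering
\begin{tikzpicture}[thick,t/.style={circle,draw,fill=white,minimum size=9mm,inner sep=0pt}]
\draw (90:1.1)--(210:1.1)--(330:1.1)--cycle;
\foreach \a in {90,210,330}{\draw (\a:1.1)--({\a+15}:2); \draw (\a:1.1)--({\a-15}:2);}
\node[t] at (90:1.1) {$R_{\lambda_1}$};
\node[t] at (210:1.1) {$R_{\lambda_2}$};
\node[t] at (330:1.1) {$R_{\lambda_3}$};
\begin{scope}[xshift=7cm]
\foreach \y in {1.5,0,-1.5}{\draw (-2.3,0)--(0,\y)--(2.3,0);
\draw (0,\y)--++(0.3,0.8); \draw (0,\y)--++(-0.3,0.8);}
\draw (-2.3,0)--(-3.3,0); \draw (2.3,0)--(3.3,0);
\node[t] at (-2.3,0) {$\mathcal C_4$}; \node[t] at (2.3,0) {$\mathcal C_4$};
\node[t] at (0,1.5) {$R_{\lambda_1}$};
\node[t] at (0,0) {$R_{\lambda_2}$};
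\node[t] at (0,-1.5) {$R_{\lambda_3}$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig:small}The smallest networks for $k=6$ and $k=8$.}
\end{figure}

\subsection{Three perfect tensors}

\begin{thm}\label{t:six}
Let $D\ge3$ and $D\not\equiv2\pmod4$. There is an AME state with $k=6$ which is a triangle of three perfect tensors. It is created by six gates in depth two.
\end{thm}

\begin{proof}
We may take $D=q\ge3$. Choose $\lambda_1=\lambda_2$ with norm different from $0$ and $-1$. The line $\epsilon^3\lambda_1^{-2}\FF$ contains at most two of the $q+1$ elements with this norm. So we can choose $\lambda_3$ with the same norm and
\begin{equation}\label{e:twist}
\lambda_1\lambda_2\lambda_3\notin\epsilon^3\FF.
\end{equation}
Create three pairs $(x_j,\epsilon x_j)$, with $j$ taken modulo 3, and apply $R_{\lambda_j}$ to $(x_j,\epsilon x_{j+1})$.

Consider a codeword with three zeros. A zero at gate $j$ gives $\epsilon x_{j+1}=\sigma_jx_j$ with $\sigma_j\in\lambda_j\FF^*$. If both outputs of gate $j$ vanish, then $x_j=x_{j+1}=0$, and the third zero gives $x_{j+2}=0$. Otherwise there is a zero at every gate, so $\epsilon^3x_1=\sigma_1\sigma_2\sigma_3x_1$. By \eqref{e:twist} we have $x_1=0$, and again the word is zero.
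\end{proof}

\begin{example}
For $D=3$ and $\omega=e^{2\pi i/3}$ an explicit solution is
\begin{equation}
\ket\Psi=\frac1{27}\sum_{a,b\in\mathbb Z_3^3}\omega^{\sum_j(a_j^2+b_ja_{j+1})}\bigotimes_{j=1}^3\ket{a_j+b_j,\,a_j-b_j}.
\end{equation}
It consists of three copies of the gate $\ket{a,b}\mapsto\ket{a+b,a-b}$, joined by the pairs $\sum\omega^{ba+a^2}\ket{b,a}$. To check it directly, label $X^xZ^p$ by $(x,p)\in\mathbb Z_3^2$. The stabilizer of a pair has the labels $(v,Hv)$ with $H=\left(\begin{smallmatrix}0&1\\1&2\end{smallmatrix}\right)$. An output label of a gate vanishes only if the two input labels agree up to a sign. The eigenvalues of $H$ lie in $GF(9)\setminus GF(3)$, and so do their cubes. Thus $H^3$ has no eigenvalue $\pm1$, and the proof above applies.
\end{example}

\subsection{Perfection of the factors}

\begin{thm}\label{t:sixlower}
An AME state with $k=6$ needs at least three tensors and six gates. If either number is attained, then the state is a triangle of three perfect tensors. In particular, neither is attained for $D=2$.
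\end{thm}

\begin{proof}
The bounds follow from \eqref{e:mu} and $\mu\ge1$, and equality forces $\mu=1$. The reduced network is then a ring, in which we absorb tensors without outer legs into their neighbours. By \eqref{e:cut} no arc carries exactly three outer legs. If one tensor had a single outer leg, then so would the next one and the one after it, which gives such an arc. The ring is therefore a triangle with two outer legs at each vertex, and
\[
\ket\Psi=(A\otimes B\otimes C)\ket\Delta .
\]
Here $\ket\Delta$ consists of three Bell pairs along the edges, and $A,B,C$ are operators on the pairs of sites $(1,2)$, $(3,4)$, $(5,6)$. They are invertible, because each pair of sites is maximally mixed.

We now use a consequence of the Kempf--Ness theorem \cite{KN,GW}: if two states have maximally mixed one-party density matrices and are related by a product of invertible one-party operators, then they are related by a product of unitaries. Applied to three parties of dimension $D^2$, it shows that $A,B,C$ can be chosen unitary.

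Any such unitary factors are perfect. Indeed, the sites $1,3,4$ remain maximally mixed after we apply $B^{-1}$. One of the sites $3,4$ then holds the far end $\gamma$ of the Bell pair shared with $A$. So the legs $(1,\gamma)$ of the 4-leg state defined by $A$ are maximally mixed. The same holds for $(2,\gamma)$, and for $(1,2)$ by unitarity. The argument for $B$ and $C$ is identical. Finally, there is no perfect 4-leg tensor with $D=2$ \cite{HS}.
\end{proof}

It was asked in \cite{PW} whether the factors in a decomposition $U=C^{(23)}B^{(13)}A^{(12)}$ of a perfect 6-leg tensor must be perfect when they are not linear. They must be, for arbitrary unitary factors. In such a decomposition $A$ and $C$ are already unitary between their inner and outer legs. Undoing them leaves the state of $B$ and a separate Bell pair, and the two outer legs of $B$ stay maximally mixed. So $B$ is also unitary between its inner and outer legs, and the last paragraph of the proof applies.

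\section{Extension to $k=8$}

\begin{thm}\label{t:eight}
Let $D$ be a product of prime powers, each at least $5$. There is an AME state with $k=8$ which is a network of five perfect tensors. It is created by nine gates in depth three. No AME state with $k=8$, in any dimension, can be obtained with fewer tensors or fewer gates.
\end{thm}

\begin{proof}
If $\mu=1$, then the reduced network is a ring. Growing an arc one tensor at a time we reach three or four outer legs, contradicting \eqref{e:cut}. Hence $\mu\ge2$, and \eqref{e:mu} gives $V\ge5$ and $N\ge9$.

For the construction create two copies of \eqref{e:C4}, at a cost of three gates each. Write their codewords as $(u_0,\dots,u_3)$ and $(v_0,\dots,v_3)$, and apply $R_{\lambda_j}$ to $(u_j,v_j)$ for $j=1,2,3$, as in Figure~\ref{fig:small}. The words of $\mathcal C_4$ which vanish at position $0$ are the multiples of one word $(0,\alpha_1,\alpha_2,\alpha_3)$ with all $\alpha_j\ne0$. By self-duality,
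\begin{equation}\label{e:check}
\bar\alpha_1v_1+\bar\alpha_2v_2+\bar\alpha_3v_3=0 .
\end{equation}

To choose the $\lambda_j$, let $e_1,e_2$ be a basis of $\KK$ over $\FF$, and put
\[
e_3=-e_1-e_2,\qquad p_j=\Nm(\alpha_j),\qquad r_j=-p_j^2/\Nm(e_j).
\]
We want two-element orbits $P_j=\{a_j,r_j/a_j\}$ of the involutions $a\mapsto r_j/a$ of $\FF^*$, such that
\begin{equation}\label{e:empty}
P_1\cap P_2\cap P_3=\emptyset .
\end{equation}
For $q\ge7$ each involution has at least two such orbits. For $q=5$ it has two if $r_j$ is a non-square, and one otherwise. Multiplying all the $e_j$ by an element of non-square norm exchanges these cases, so after relabelling we may assume that $r_2$ and $r_3$ are non-squares. Now take any $P_1$, then $P_2\ne P_1$, and then $P_3$ avoiding the at most one element of $P_1\cap P_2$. This gives \eqref{e:empty}.

Set $\lambda_j=a_je_j/p_j$. Its slopes \eqref{e:slopes} are $be_j/p_j$ with $b\in P_j$. They are distinct, so $\Nm(\lambda_j)\ne-1$. Slopes of different gates are distinct too, because the $e_j$ are pairwise independent over $\FF$.

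Consider a codeword with four zeros, one of which is $u_0$. Then $u_j=\alpha_ju$ for some $u\in\KK$, and a zero at gate $j$ means that $v_j=\sigma_ju_j$ for one of its slopes $\sigma_j$.

Suppose that $v_0$ is among the four zeros, so that $v_j=\alpha_jv$. Two zeros at one gate give $u=v=0$. Zeros at different gates $i,j$ give $v=\sigma_iu=\sigma_ju$, with the same conclusion.

Otherwise three outputs of the gates vanish. If two of them belong to one gate, then $u=0$. If there is one at each gate, then \eqref{e:check} becomes
\[
u\,(b_1e_1+b_2e_2+b_3e_3)=0,\qquad b_j\in P_j .
\]
The bracket vanishes only for $b_1=b_2=b_3$, which \eqref{e:empty} excludes. So $u=0$ in both cases. At least two of $v_1,v_2,v_3$ then vanish, and the whole word is zero.
\end{proof}

There are no AME states with $k=8$ and $D=2,3$ \cite{Huber}, and existence for $D=4$ is open \cite{Gupta}. The theorem thus covers every prime power for which such a state is known.

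\section{Extension to all $k$}

\begin{thm}\label{t:main}
Let $k\ge3$, and let $D$ be a product of prime powers, each at least $2^k$. For each of the following there is a circuit of perfect gates which creates an AME state of minimal support:
\begin{enumerate}
\item[(a)] $N\le6k$ and $d\le6\lceil\log_2k\rceil$;
\item[(b)] $d=\lceil\log_2k\rceil$;
\item[(c)] $N\le(6+o(1))k$ and $d\le\log_2k+10\log_2\log_2k+O(1)$, as $k\to\infty$.
\end{enumerate}
For even $k$ the state in (a) is a network of at most $11k/2$ perfect 4-leg tensors.
\end{thm}

The proof occupies this section and Appendix~\ref{app:mixer}.

\subsection{States from linear maps}

A \emph{layout} on $w$ wires is a sequence of layers, each consisting of disjoint pairs of wires called \emph{switches}. A layer is \emph{full} if it has $\lfloor w/2\rfloor$ switches. Setting each switch to the identity or to the swap gives a permutation of the wires. A layout on $k$ wires is a \emph{router} if some fixed set $T$ of $n$ wires can be sent in this way to every set of $n$ wires.

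The next lemma is a version of the polynomial argument used for superconcentrators and in network coding \cite{Valiant,KM}.

\begin{lem}\label{l:algebra}
Let $k\ge3$ and $q\ge2^k$. The switches of a router can be replaced by perfect gates so that the circuit creates an AME state of minimal support.
\end{lem}

\begin{proof}
Give each switch $e$ a variable $t_e$ and the matrix
\[
g(t_e)=\begin{bmatrix}1-t_e&t_e\\t_e&1-t_e\end{bmatrix},\qquad\det g(t_e)=1-2t_e .
\]
Let $M$ be the $k\times k$ matrix of the whole layout. For a set $I$ of $n$ wires, let $\delta_I$ be the minor of $M$ with rows $I$ and columns $T$. Each $t_e$ enters $M$ as the coefficient of a matrix of rank at most one, so $\delta_I$ has degree at most one in $t_e$. The values $t_e=0,1$ give the identity and the swap, and a setting which sends $T$ to $I$ gives $\delta_I=\pm1$. Therefore
\[
\prod_I\delta_I\ \prod_et_e(1-t_e)(1-2t_e)
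\]
is a non-zero polynomial over $\FF$. Its degree in each variable is at most $\binom kn+3<q$, so it is non-zero for some choice of the $t_e\in\FF$.

For this choice $g(t_e)$ has no vanishing minor, so the gate $\ket x\mapsto\ket{g(t_e)x}$, $x\in\FF^2$, is perfect. Start with the uniform superposition on each site of $T$ and with $\ket0$ elsewhere. The result is $q^{-n/2}\sum_x\ket{Mx}$, summed over the vectors supported on $T$. On any set $I$ of $n$ sites the words $Mx$ take each value once, and on the complement of $I$ they are distinct. Hence $I$ is maximally mixed.
\end{proof}

\subsection{Balancing loads}

To construct routers we pass to a continuous problem. A \emph{load} assigns to each wire a real number in $[-1,1]$, and it is \emph{balanced} if these numbers sum to zero. A switch may replace its two numbers by any two numbers in $[-1,1]$ with the same sum. A layout \emph{clears} a load if it can turn it into the zero load. A \emph{balancer} is a layout which clears every balanced load.

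\begin{lem}\label{l:round}
If the last layer of a balancer on $k$ wires is full, then the same layout read backwards is a router.
\end{lem}

\begin{proof}
Let $T$ contain one wire from each switch of the last layer, and let $I$ be any set of $n$ wires. Put the load $+1$ on $I$ and $-1$ on $n$ other wires. For odd $k$ put $0$ on the remaining wire. Clearing this load gives a flow on the wire segments, with values in $[-1,1]$, which is conserved at each switch and has integer initial and final values. By the integrality theorem for flows \cite{FordF} we may assume that all values are $0$ or $\pm1$.

Remove the outgoing segments of the last layer of switches, which carry zero. Every switch now has two or four segments, and by conservation an even number of them carry zero. The zero segments therefore split into closed trails and, for odd $k$, one open trail. The open trail runs from the end of the wire missed by the last layer to the start of the wire with load $0$. Send one unit of flow along each trail, taking the open one in the stated direction.

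Now all values are $\pm1$, and the initial values are $+1$ exactly on $I$. The wire missed by the last layer, if any, ends with $-1$. Each switch of the last layer receives one $+1$, which we pass to its wire in $T$. Every switch thus permutes its two values, and this setting sends $I$ to $T$.
\end{proof}

We need two ingredients. The first is a fractional form of the splitting step in the Bene\v s network \cite{Benes}.

\begin{lem}\label{l:split}
Let $m=\lfloor w/2\rfloor$. The layer which pairs wire $i$ with wire $m+i$, for $1\le i\le m$, can turn any balanced load on $w$ wires into one which is balanced separately on the first $m$ wires and on the other $\lceil w/2\rceil$ wires.
\end{lem}

\begin{proof}
Let $y_i$ be the mean of the two numbers at switch $i$. Its possible outputs are $y_i+\eta_i$ and $y_i-\eta_i$ with $|\eta_i|\le1-|y_i|$, and we need $\sum\eta_i=-\sum y_i$. At most one wire is unpaired, so $|\sum y_i|\le1/2$, and no integer is closer to $\sum y_i$ than zero. Let $s_i=\pm1$ be the sign of $y_i$, chosen arbitrarily if $y_i=0$. Then
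\[
\Bigl|\sum y_i\Bigr|\le\Bigl|\sum y_i-\sum s_i\Bigr|\le\sum(1-|y_i|),
\]
so suitable $\eta_i$ exist.
\end{proof}

Apply this lemma repeatedly to both groups of wires. After $\lceil\log_2w\rceil$ layers all groups are single wires, and the load is zero. We add idle switches to make the last layer full, and call the result the \emph{butterfly balancer}. It has at most $\frac w2\lceil\log_2w\rceil$ switches.

The second ingredient says that once half of the wires have been cleared, a constant number of layers clears the rest. It is proved in Appendix~\ref{app:mixer}.

\begin{lem}\label{l:mixer}
For every $m\ge2048$ there is a layout of five full layers on $2m$ wires, called a \emph{mixer}, which clears every balanced load supported on the first $m$ wires.
\end{lem}

\subsection{Creating AME states}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We use a halving recursion, as is done for superconcentrators and in \cite{Spielman}. For $w>4096$ and $m=\lfloor w/2\rfloor$, take in this order:
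\begin{enumerate}
\item the layer of Lemma~\ref{l:split};
\item a balancer on the last $\lceil w/2\rceil$ wires;
\item a mixer on the first $2m$ wires.
\end{enumerate}
After the second step the load is balanced and supported on the first $m$ wires. So this is a balancer on $w$ wires, and its last layer is full. The first and third steps cost six layers and $6m=6(w-\lceil w/2\rceil)$ switches.

Start with $w=k$, apply the recursion $r$ times, and use the butterfly balancer on the remaining $w_r=\lceil k/2^r\rceil$ wires. Lemmas~\ref{l:round} and~\ref{l:algebra} give a circuit with
\begin{equation}
N\le6(k-w_r)+\frac{w_r}2\lceil\log_2w_r\rceil,\qquad d=\lceil\log_2k\rceil+5r .
\end{equation}
For (a) take the first $r\ge0$ with $w_r\le4096$. The second term in the bound on $N$ is then at most $6w_r$. For (b) take $r=0$. For (c) take $r=\lceil2\log_2\log_2k\rceil$, which is allowed for large $k$ and makes the second term $O(k/\log k)$.

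For even $k$ the first layer of the circuit creates $k/2$ pairs of the form $\sum_x\ket{(1-t)x,tx}$. Each pair is a permutation matrix on a leg, and can be absorbed into an adjacent gate. At most $11k/2$ perfect tensors remain.
\end{proof}

\section{Lower bounds}

In this section $D\ge2$, and the tensors and gates are arbitrary.

\subsection{Number of gates}

We adapt the local improvement method known from graph bisection \cite{MP}.

\begin{thm}\label{t:size}
Every AME state needs $V\ge3k/2-O(\sqrt k)$ tensors and $N\ge2k-O(\sqrt k)$ gates, with absolute implied constants.
\end{thm}

\begin{proof}
We may assume $k\ge5$ and $V\le2k$. By \eqref{e:mu} it is enough to show that $\mu\ge k-O(\sqrt k)$ in the reduced network. Put $L=\lceil\sqrt k\rceil$. Give a vertex with $j$ inner legs the weight $(j-2)/2\in[0,1]$, and write $W(Y)$ for the weight of a set $Y$. The total weight is $\mu-1$.

We claim that if $\cut(Y)>W(Y)+2L$, then the cut can be lowered by removing at most $4L$ vertices from $Y$. If a component of $Y$ has fewer than $L$ vertices, we remove it. Otherwise we split $Y$ into connected pieces with between $L$ and $4L$ vertices. To do this, root a spanning tree of each component at a leaf, repeatedly detach a minimal rooted subtree with at least $L$ vertices, and join the remainder to the last piece. There are at most $V/L\le2L$ pieces.

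Suppose that a piece $Z$ meets $t(Z)$ edges of the cut. It contains at least $|Z|-1$ edges, so at most $2W(Z)+2-t(Z)$ edges join it to $Y\setminus Z$. Removing $Z$ thus lowers the cut unless $t(Z)\le W(Z)+1$. If this inequality held for all pieces, then $\cut(Y)\le W(Y)+2L$. This proves the claim.

Among the bipartitions in which both sides have weight at most $\mu/2+4L$, take one with the smallest cut. Moving up to $4L$ vertices away from the heavier side preserves the weight condition. By the claim, the cut is therefore at most $c_0=\mu/2+6L$.

Let $Y$ be a side with at least $k/2$ outer legs, and shrink it in steps. When the cut exceeds $c_0$, use the claim. Otherwise remove any one vertex. The cut never exceeds $c_0+4$, and each step removes at most $8L$ outer legs. When $Y$ first has at most $k/2$ outer legs, \eqref{e:cut} gives $k/2-8L\le c_0+4$. Hence $\mu\ge k-28L-8$.
\end{proof}

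\subsection{Depth}

The first bound below is the usual light cone argument. The second is an analogue of the trade-off between time and cost in gossiping \cite{CGP}.

\begin{thm}\label{t:depth}
Every circuit for an AME state satisfies
\begin{equation}
d\ge\lfloor\log_2k\rfloor,\qquad N\,2^d\ge\frac{k^2}4\log_2\frac k2 .
\end{equation}
In particular, $N=O(k)$ implies $d\ge\log_2k+\log_2\log_2k-O(1)$.
\end{thm}

\begin{proof}
A \emph{path} starts at an input, follows the wires forward, and chooses one of the two outputs at each gate. Let $U$ be the circuit and $P$ the projector onto the initial vector of site $i$. Then $UPU^\dagger$ is supported on the endpoints of the paths from $i$, and its expectation value in the final state is $1$. If there were at most $n$ endpoints, they would be maximally mixed, and the expectation value would be $1/D$. So $2^d\ge n+1>k/2$, which is the first bound.

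For each input choose $n+1$ paths with distinct endpoints. They are distinct leaves of a binary tree of choices, so by the Kraft inequality they visit gates at least $(n+1)\log_2(n+1)$ times in total. A gate in layer $t$ lies on at most $2^t\cdot2^{d-t+1}$ paths. Summing over the inputs gives $N2^{d+1}\ge k(n+1)\log_2(n+1)$.
\end{proof}

It follows that the depths in Theorems~\ref{t:six} and~\ref{t:eight} are optimal, and that Theorem~\ref{t:main}(b) is optimal up to one layer. The $\log\log k$ term in Theorem~\ref{t:main}(c) cannot be removed.

\begin{example}
Let $k$ be a power of two and $q\equiv1\pmod k$. Evaluating the polynomials of degree below $k/2$ at the $k$-th roots of unity gives a Reed--Solomon code, and the uniform superposition of its words is AME. Such codes are encoded by the Fourier transform over $\FF$ \cite{GGB}. The fast Fourier transform consists of $\log_2k$ full layers of perfect gates $(x,y)\mapsto(x+\zeta y,x-\zeta y)$. By Theorem~\ref{t:depth} this familiar circuit has exactly the optimal depth, and its size is within a factor $2+o(1)$ of the optimum at that depth.
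\end{example}

\section{Discussion}

For large prime power dimensions the smallest circuit for an AME state has between $2k-O(\sqrt k)$ and $6k$ gates, whereas the graph state construction needs a quadratic number. For $k=6$ and $k=8$ we found the exact minimum, and for $k=6$ we determined the prime power dimensions in which it is attained.

Several questions remain. The true coefficient of $k$ is not known, and our mixers are obtained by a probabilistic argument. The condition $D\ge2^k$ comes from treating all bipartitions at once, and we do not know whether linear size is possible with $D$ polynomial in $k$. Finally, for $k=6$ the dimensions $D=6,10,14,\dots$ are not covered. By Theorem~\ref{t:sixlower}, a solution for $D=6$ would have to be assembled from three perfect 4-leg tensors of dimension six, such as the one found in \cite{Rather}.

\appendix

\section{Existence of mixers}\label{app:mixer}

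We prove Lemma~\ref{l:mixer} by a first moment argument of the kind used for random expanders \cite{Bollobas}.

\subsection{A cut condition}

Take five layers of $m$ switches, where switch $i$ of the first layer receives the wires $i$ and $m+i$. For $t=1,\dots,4$ join the $2m$ outputs of layer $t$ to the $2m$ inputs of layer $t+1$ by independent, uniformly random bijections. Following the wires through the switches gives a layout on $2m$ wires.

Regard the switches as vertices and the $8m$ connections as undirected edges of capacity one. Clearing a load $(u_1,\dots,u_m,0,\dots,0)$ amounts to finding a flow with supply $u_i$ at switch $i$ of the first layer and zero supply elsewhere. By the max-flow min-cut theorem \cite{FordF}, such a flow exists if the supply of every vertex set $X$ is at most $\cut(X)$. If $X$ has $s$ vertices in the first layer, then for a balanced load its supply is at most $\min(s,m-s)$.

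Call $X$ \emph{bad} if $1\le s\le m/2$ and $\cut(X)<s$. Complementary sets have the same cut, so it is enough to show that with positive probability there is no bad set.

\subsection{Counting bad sets}

Let $X$ have $s_t$ vertices in layer $t$, with $s_1=s$, and let $c_t$ edges of the cut lie between layers $t$ and $t+1$. Then $c_t\ge2|s_t-s_{t+1}|$. For a bad set this gives
\begin{equation}\label{e:sizes}
|s_2-s|\le c_1/2,\qquad|s_t-s|<s/2\quad\text{for all }t.
\end{equation}

Put $B_t=\binom m{s_t}$. For fixed $X$, the $t$-th bijection pulls the inputs of $X$ in layer $t+1$ back to a uniformly random set of $2s_{t+1}$ outputs of layer $t$. The number $c_t$ is the size of the symmetric difference of this set with a fixed set. A given value of $c_t$ thus has probability at most
\[
\binom{2m}{c_t}\Big/\binom{2m}{2s_{t+1}}\le\binom{2m}{c_t}\Big/B_{t+1}^2 .
\]
By symmetry the denominator may be replaced by $B_t^2$, and hence also by $B_tB_{t+1}$. We use $B_t^2$ for $t=1,2,3$ and $B_4B_5$ for $t=4$. There are $B_1\cdots B_5$ choices of $X$, so the expected number of sets with given $s_t$ and $c_t$ is at most
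\begin{equation}\label{e:moment}
\frac1{B_1B_2B_3}\prod_{t=1}^4\binom{2m}{c_t}.
\end{equation}

Write $h(y)=-y\ln y-(1-y)\ln(1-y)$, and put
\[
z=2s/m\le1,\qquad\theta=c_1/s\in[0,1),\qquad\varphi(\theta)=h(\theta)+(1-\theta)\ln3 .
\]
We sum the product in \eqref{e:moment} over $c_2+c_3+c_4\le s-c_1$. Vandermonde's identity and the bound $\sum_{c\le j}\binom Mc\le(eM/j)^j$ give
\begin{equation}\label{e:num}
\binom{2m}{c_1}\sum_{c\le s-c_1}\binom{6m}c\le\Bigl(\frac{2em}{c_1}\Bigr)^{c_1}\Bigl(\frac{6em}{s-c_1}\Bigr)^{s-c_1}=\Bigl(\frac{4e}z\Bigr)^se^{s\varphi(\theta)},
\end{equation}
where the first factor is read as $1$ if $c_1=0$.

For the denominator we use $\binom mj\ge e^{mh(j/m)}/\sqrt{8j}$, valid for $0<j<m$ \cite[Ch.~10]{MS}. Suppose that $|j-s|\le(1-\alpha)s$ with $1/2\le\alpha\le1$. Since $s\le m/2$, we have $h(j/m)\ge h(\alpha s/m)$. The function $h(y)/y+\ln y$ is decreasing, and comparing its values at $\alpha z/2$ and $\alpha/2$ yields
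\[
\binom mj\ge(12s)^{-1/2}\,z^{-\alpha s}\,e^{2sh(\alpha/2)} .
\]
By \eqref{e:sizes} we may take $\alpha=1,\ 1-\theta/2,\ 1/2$ for $j=s_1,s_2,s_3$. These three values sum to at least $2$. Together with \eqref{e:num}, this shows that the expected number of bad sets with given $s_1,\dots,s_5$ and $c_1$ is at most
\begin{equation}
(12s)^{3/2}z^se^{-\kappa(\theta)s},\qquad
\kappa(\theta)=2h\bigl(\tfrac14\bigr)+2h\bigl(\tfrac12-\tfrac\theta4\bigr)-1-\varphi(\theta).
\end{equation}

The function $\varphi$ has its maximum $\ln4$ at $\theta=1/4$, and decreases afterwards. We have $h(1/4)>0.5623$, $h(1/3)>0.6365$, $h(3/8)>0.6615$, and $\ln4<1.3863$, $\varphi(1/2)<1.2425$, $\varphi(2/3)<1.0028$. Therefore
\begin{align*}
\kappa(\theta)&\ge2h(\tfrac14)+2h(\tfrac38)-1-\ln4>0.06 &&\text{for }0\le\theta\le\tfrac12,\\
\kappa(\theta)&\ge2h(\tfrac14)+2h(\tfrac13)-1-\varphi(\tfrac12)>0.15 &&\text{for }\tfrac12\le\theta\le\tfrac23,\\
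\kappa(\theta)&\ge4h(\tfrac14)-1-\varphi(\tfrac23)>0.24 &&\text{for }\tfrac23\le\theta<1 .
\end{align*}

Each of $s_2,\dots,s_5,c_1$ takes at most $s$ values. For $m\ge2048$ the expected number of bad sets is thus at most
\[
\sum_{s\ge1}42\,s^{13/2}\,\min\Bigl(1,\frac s{1024}\Bigr)^{s}e^{-0.06s}.
\]
The first two terms are below $0.042$, and the terms decrease for $2\le s\le15$. So the first fifteen terms contribute less than $0.63$. For $16\le s\le1024$ the concave function $s\ln(1024/s)+0.06s$ is at least $61.44$, as its values at the endpoints show. Each of these terms is then at most $42\cdot2^{65}e^{-61.44}<4\cdot10^{-6}$. Beyond $s=1024$ the ratio of consecutive terms is at most $e^{6.5/1024-0.06}<0.95$. The whole sum is below $0.64$, so some choice of the bijections has no bad set. This proves Lemma~\ref{l:mixer}.

\end{document}
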